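\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cyl}{\mathcal{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\bf Sharp non-existence of standing waves for fractional and higher order Schr\"odinger equations with power weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The exact range of existence of nontrivial finite energy solutions to
$$
(-\Delta)^s u+|x|^a u=|x|^b|u|^{p-2}u, \qquad x\in\real^N\setminus\{0\},
$$
with $N\ge3$, $0<s<N/2$, and $p>2$, is determined when $\theta:=|1+a/(2s)|$ satisfies $0<\theta<N-2s$ and
$$
(4s^2-1)(\theta^2-1)\le 3(N-1)(N-3).
$$
No symmetry or sign is prescribed, and a local bound is assumed only when $p$ is not Sobolev subcritical. The range is the one provided by the radial Sobolev embeddings, and is strictly smaller than the one allowed by the Pohozaev identity. For $s>1/2$ the displayed condition is optimal, since a solution exists at the threshold exponent as soon as it fails. The main tool is a sharp weighted Pohozaev inequality for arbitrary powers of the Laplacian, which is deduced from a continued fraction of Ramanujan.
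\end{abstract}

\section{Introduction}

This paper identifies the exponents for which the equation
\begin{equation}\label{eq}
(-\Delta)^s u+|x|^a u=|x|^b|u|^{p-2}u
\end{equation}
has nontrivial solutions, whatever their symmetry or sign. Here $N\ge2$ is the space dimension, $s\in(0,N/2)$, $p>2$, $a\ne-2s$, and $b\in\real$, so that both fractional and polyharmonic operators are included. Such solutions are the profiles of standing waves for Schr\"odinger equations in an inhomogeneous medium. By a \emph{finite energy solution} we mean a real-valued function
$$
u\in \dot H^s(\real^N)\cap L^2(\real^N,|x|^a dx)\cap L^p(\real^N,|x|^b dx)
$$
solving \eqref{eq} in the sense of distributions in $\real^N\setminus\{0\}$. The question is best described in terms of the two numbers
\begin{equation}\label{lambda}
\lambda:=\frac{2(N+b)-p(N-2s)}{2(a+2s)}, \qquad \lambda_c:=\frac p2-\frac{p-2}{4s}.
\end{equation}
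The classical Pohozaev identity shows that $0<\lambda<p/2$ is necessary for existence. Minimization among radially symmetric functions only succeeds for $0<\lambda<\lambda_c$, the obstruction being concentration on thin spherical shells. A gap $\lambda_c\le\lambda<p/2$ is thus left between the two methods.

For $s=1$, this gap has a long history. When $a=0<b$, the condition $\lambda<\lambda_c$ reads $b<(N-1)(p-2)/2$. It stems from the radial lemma of Strauss \cite{St77} and appears in the existence theorem of Ding and Ni \cite{DN86}, see also \cite{Li88} for non-existence beyond this growth and \cite{Si03} for $a>0$. The case $a<0=b$ of a singular potential is studied in \cite{Te96,BR06}, and the range $0<\lambda<\lambda_c$ is reached in \cite{SWW07}. The remaining exponents are singled out as an open problem by Badiale, Guida, and Rolando \cite{BGR15}, and positive \emph{radially symmetric} solutions in the gap are ruled out in \cite{BGR15,Ca14} by ordinary differential equation techniques. A gap of the same kind is pointed out in the recent work \cite{GPR26}.

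For $s\ne1$, the closest earlier work is that of De N\'apoli \cite{DN18}, who constructs radially symmetric solutions to \eqref{eq} for $1/2<s<1$, $0<a<N$, $b>0$, and $0<\lambda<\lambda_c$. More general radial coefficients are dealt with in \cite{BRS23} and, for $s=2$, in \cite{BGR18}. On the side of non-existence, Pohozaev identities are available for all orders \cite{RS15} and are applied to singular potentials in \cite{CZ15}. Versions involving general vector fields are used for other problems in \cite{DFW24,LLZ26}. As far as we know, however, the gap has remained open for $s\ne1$, even for positive radially symmetric solutions.

\medskip

\noindent\textbf{Main results}. We say that a finite energy solution is \emph{regular} if $|x|^{(N-2s)/2}u$ is bounded on $\{|x|^{a+2s}\le R\}$ for every $R>0$. When $a>-2s$, this is true of all solutions in $L^\infty_{\rm loc}(\real^N)$. The answer turns out to depend on the condition
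\begin{equation}\label{cond}
(4s^2-1)(\theta^2-1)\le 3(N-1)(N-3).
\end{equation}

\begin{theorem}\label{th.main}
Let $N\ge2$, $0<s<N/2$, $p>2$, $a\ne-2s$, $b\in\real$, and $\theta:=|1+a/(2s)|$.
\begin{enumerate}
\item If $0<\lambda<\lambda_c$, then Eq.~\eqref{eq} has a nontrivial radially symmetric regular solution.
\item Assume that $N\ge3$, $\theta<N-2s$, and \eqref{cond} holds. If $\lambda\le0$ or $\lambda\ge\lambda_c$, then the only regular solution to Eq.~\eqref{eq} is $u\equiv0$. When $p<2N/(N-2s)$, the same is true of finite energy solutions.
\item If $s>1/2$, $\lambda=\lambda_c$, and \eqref{cond} fails, then Eq.~\eqref{eq} has a nontrivial radially symmetric regular solution.
\end{enumerate}
\end{theorem}

Part~1 is known in the cases recalled above and is included to obtain a full dichotomy, our contribution being Parts~2 and~3. Let us spell out the two model cases. For $a=0$, $b>0$, $N\ge3$, and $0<s<(N-1)/2$, nontrivial regular solutions exist \emph{if and only if}
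$$
2+\frac{2b}{N-1}<p<\frac{2(N+b)}{N-2s}.
$$
By Part~3, this statement is false for $N=2$ and $1/2<s<1$. For $-2s<a<0$, $b=0$, and $N\ge\max\{4,2s+1\}$, they exist if and only if
$$
2+\frac{4s|a|}{2s(N-1)-(2s-1)|a|}<p<\frac{2N}{N-2s}.
$$
Note also that \eqref{cond} follows from $\theta<N-2s$ when $s\le1$ and $N\ge4$. Indeed, its left-hand side is at most $1$ for $s\le1/2$. For $s\in[1/2,1]$, it is at most the product of $(2s-1)(N-2s-1)$ and $(2s+1)(N-2s+1)$, and both factors are largest at $s=1$.

Part~2 relies on the following inequality.

\begin{theorem}\label{th.ineq}
Let $N\ge3$, $0<s<N/2$, and $0<\theta<N-2s$. Then
\begin{equation}\label{ineq}
\int_{\real^N}|x|^{-\theta}\left(x\cdot\nabla u+\frac{N-2s+(2s-1)\theta}{2}\,u\right)(-\Delta)^su\,dx\ge0
\end{equation}
for all real-valued $u\in C_c^\infty(\real^N\setminus\{0\})$ if and only if \eqref{cond} holds.
\end{theorem}

Power-weighted Pohozaev multipliers for the Laplacian are used by Filippas and Tertikas \cite{FT00}. The device of tuning the power so as to reach a radial threshold without symmetry assumption is due, for a second order equation, to Iagar and Lauren\c{c}ot \cite{IL22}. When $s=1$, \eqref{ineq} follows from an integration by parts and Hardy's inequality. When $\theta=1$, the multiplier is that of Morawetz, and the case $s<1$ can be reduced to $s=1$ by the resolvent formula used in \cite{BHL16}. For general $(s,\theta)$, we instead diagonalize \eqref{ineq} and find that its sign is encoded in a continued fraction from Ramanujan's second notebook.

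Two questions are not answered here: whether Part~2 extends to $\theta\ge N-2s$ under \eqref{cond}, and where non-existence begins when \eqref{cond} fails.

\section{Proof of Theorem \ref{th.ineq}}\label{sec.ineq}

Throughout the paper, $m:=(N-2s)/2$ and $\nu_\ell:=\ell+(N-2)/2$ for integers $\ell\ge0$, and we set
$$
\mathcal E:=3(N-1)(N-3)-(4s^2-1)(\theta^2-1).
$$
The proof has four steps. The first one is valid for $N\ge2$ and is used again in Section~\ref{sec.main}.

\medskip

\noindent\textbf{Step 1. Passing to the cylinder}. Write $x=e^\tau\omega$ with $(\tau,\omega)\in\cyl:=\real\times\mathbb S^{N-1}$, and $v:=e^{m\tau}u$. Let $\hat v_\ell(\xi)$ be the unitary Fourier transform in $\tau$ of the projection of $v$ on the spherical harmonics of degree $\ell$, and let $|\hat v_\ell(\xi)|$ be its norm in $L^2(\mathbb S^{N-1})$. The norm in $H^\sigma=H^\sigma(\cyl)$ is given by
$$
\|v\|_{H^\sigma}^2=\sum_\ell\int_\real(1+\ell+|\xi|)^{2\sigma}|\hat v_\ell(\xi)|^2\,d\xi .
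$$
On the component of degree $\ell$, the Fourier transform of $\real^N$ acts as the Hankel transform of order $\nu_\ell$. Taking Mellin transforms gives the classical formula (see \cite{Ya99})
\begin{equation}\label{mellin}
\|(-\Delta)^{s/2}u\|_2^2=\sum_\ell\int_\real\Lambda_{\nu_\ell}(i\xi)|\hat v_\ell(\xi)|^2\,d\xi, \qquad u\in C_c^\infty(\real^N\setminus\{0\}),
\end{equation}
where
$$
\Lambda_\nu(w):=4^s\,\frac{\Gamma\big(\frac{\nu+1+s+w}2\big)\Gamma\big(\frac{\nu+1+s-w}2\big)}{\Gamma\big(\frac{\nu+1-s+w}2\big)\Gamma\big(\frac{\nu+1-s-w}2\big)}.
$$
Since $\nu_\ell+1-s=m+\ell$, the function $\Lambda_{\nu_\ell}$ is holomorphic and has no zero in the strip $|\re w|<m$. By Stirling's formula,
\begin{equation}\label{symbol}
|\Lambda_{\nu_\ell}(w)|\asymp(1+\ell+|w|)^{2s}, \qquad |\Lambda_{\nu_\ell}'(w)|\le C(1+\ell+|w|)^{2s-1}
\end{equation}
in every closed substrip, uniformly in $\ell$. Moreover, the expansion
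$$
\frac{\Gamma(z+\frac{1+s}2)}{\Gamma(z+\frac{1-s}2)}=z^s\Big(1-\frac{s(s^2-1)}{24z^2}+O(|z|^{-4})\Big)
$$
yields, for fixed $\nu$ and $t$ and as $\xi\to+\infty$,
\begin{equation}\label{expansion}
\Lambda_\nu(t+i\xi)=(\xi-it)^{2s}\Big(1+\frac{s(3\nu^2+s^2-1)}{3(\xi-it)^2}+O(\xi^{-4})\Big).
\end{equation}

For $0\le t<m$, let $P_t$ be the multiplier with symbol $\Lambda_{\nu_\ell}(t+i\xi)$, and $P:=P_0$. By \eqref{symbol}, $P_t$ is an isomorphism from $H^{\sigma+2s}$ onto $H^\sigma$ for all $\sigma\in\real$. As $C_c^\infty(\real^N\setminus\{0\})$ is dense in $\dot H^s(\real^N)$, it follows from \eqref{mellin} that $u\mapsto v$ maps $\dot H^s(\real^N)$ isomorphically onto $H^s$, and that $(-\Delta)^su=e^{-(m+2s)\tau}Pv$.

A shift of the contour of integration shows that $e^{-t\tau}P^{\pm1}f=P_t^{\pm1}(e^{-t\tau}f)$ for $f\in C_c^\infty(\cyl)$. By truncation and mollification, the identity for $P^{-1}$ persists whenever both $f$ and $e^{-t\tau}f$ belong to $H^{-s}$. Hence, for $v\in H^s$ and $0\le t<m$,
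\begin{equation}\label{shift}
e^{-t\tau}Pv\in H^{-s}\quad\Longrightarrow\quad e^{-t\tau}v\in H^s\ \text{ and }\ P_t(e^{-t\tau}v)=e^{-t\tau}Pv.
\end{equation}

\medskip

\noindent\textbf{Step 2. Reduction to a scalar inequality}. Let $t:=\theta/2<m$ and $z:=e^{-t\tau}v$. The left-hand side of \eqref{ineq} equals
\begin{equation}\label{form}
\langle P_tz,\partial_\tau z+2st\,z\rangle=\sum_\ell\int_\real F_{\nu_\ell}(\xi)|\hat z_\ell(\xi)|^2\,d\xi,
\end{equation}
where
$$
F_\nu(\xi):=\re\big[(2st-i\xi)\Lambda_\nu(t+i\xi)\big].
$$
According to \eqref{expansion}, the argument of $(2st-i\xi)\Lambda_{\nu_0}(t+i\xi)$ exceeds $-\pi/2$ by
$$
\arctan\frac{2st}\xi-2s\arctan\frac t\xi+\frac{2st(3\nu_0^2+s^2-1)}{3\xi^3}+O(\xi^{-4})=\frac{st\,\mathcal E}{6\xi^3}+O(\xi^{-4}).
$$
If $\mathcal E<0$, the even function $F_{\nu_0}$ is therefore negative for large $|\xi|$. Truncating a real Schwartz function $z(\tau)$ whose Fourier transform is supported in that region, we see that \eqref{ineq} fails.

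For the converse, it suffices to prove that, for all $s>0$, $t>0$, and $\nu\ge1/2$ such that
\begin{equation}\label{hyp}
s+t<\nu+1, \qquad (4s^2-1)(4t^2-1)\le3(4\nu^2-1),
\end{equation}
we have
\begin{equation}\label{claim}
F_\nu(\xi)>0\quad\text{for almost every }\xi\in\real.
\end{equation}
Indeed, $4\nu_0^2-1=(N-1)(N-3)$, so that \eqref{hyp} holds for every $\nu_\ell$. Since $F_\nu$ is even, real analytic, and positive at $\xi=0$, we only have to check that $F_\nu(\xi)\ge0$ for $\xi>0$.

\medskip

\noindent\textbf{Step 3. Ramanujan's continued fraction}. We use \cite[Chapter~12, Entry~35]{Be89}, see also \cite{Ja89,Ma91}: if $\nu>0$, $(l_1,l_2,l_3)\in\mathbb C^3$, $d:=\nu^2-l_1^2-l_2^2-l_3^2$, and
$$
\mathcal P:=\prod_{\epsilon\in\{-1,1\}^3}\Gamma\Big(\frac{\nu+1+\epsilon_1l_1+\epsilon_2l_2+\epsilon_3l_3}2\Big)^{\epsilon_1\epsilon_2\epsilon_3},
$$
then
\begin{equation}\label{cf}
\frac{1-\mathcal P}{1+\mathcal P}=\cfrac{2l_1l_2l_3}{d_0+\cfrac{c_1}{d_1+\cfrac{c_2}{d_2+\cdots}}},
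\qquad
\begin{aligned}
c_j&:=4(l_1^2-j^2)(l_2^2-j^2)(l_3^2-j^2),\\
d_j&:=(2j+1)(d+2j^2+2j+1).
\end{aligned}
\end{equation}
We choose $(l_1,l_2,l_3)=(s,t,i\xi)$ and abbreviate $\Lambda:=\Lambda_\nu(t+i\xi)$. Then $\mathcal P=\Lambda/\overline\Lambda$, and the left-hand side of \eqref{cf} is $-i\im\Lambda/\re\Lambda$. With
$$
A_j:=4(j^2-s^2)(j^2-t^2), \qquad B_j:=\nu^2-s^2-t^2+j^2,
$$
we have $c_j=-A_j(\xi^2+j^2)$ and $d_j=(2j+1)(\xi^2+j^2+B_{j+1})$. We stop the fraction at $d_n$ and write its tail beginning with $d_j$ as $(2j+1)(\xi^2+j^2)+r_j$. Thus $r_n=(2n+1)B_{n+1}$, which is nonnegative for large $n$, and
$$
r_{j-1}=(2j-1)B_j-A_j\rho_j, \qquad \rho_j:=\frac{\xi^2+j^2}{(2j+1)(\xi^2+j^2)+r_j}, \qquad 1\le j\le n.
$$

In this step we assume, in addition to \eqref{hyp}, that
\begin{equation}\label{extra}
B_j\ge0\quad\text{for every integer $j\ge1$ such that }A_j<0.
\end{equation}
Suppose that $r_j\ge0$, so that $0<\rho_j\le1/(2j+1)$. If $A_j<0$, then $r_{j-1}\ge0$ by \eqref{extra}. If $A_j\ge0$, then \eqref{hyp} gives
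$$
r_{j-1}\ge\frac{(4j^2-1)B_j-A_j}{2j+1}=\frac{(4j^2-1)(4\nu^2-1)-(4s^2-1)(4t^2-1)}{4(2j+1)}\ge0 .
$$
By downward induction, all the $r_j$ are nonnegative. Letting $n\to\infty$ along a subsequence, we obtain numbers $r_0$ and $r_1$, depending on $\xi$, such that
\begin{equation}\label{r01}
0\le r_1\le3B_2+\frac{(-A_2)_+}5, \qquad r_0=B_1-\frac{A_1(\xi^2+1)}{3(\xi^2+1)+r_1}\ge0,
\end{equation}
and $-\im\Lambda/\re\Lambda=2st\xi/(\xi^2+r_0)\in(0,2st/\xi]$ wherever $\re\Lambda\ne0$. Since $\Lambda$ is continuous in $\xi$, does not vanish, and is positive at $\xi=0$, this bound prevents $\re\Lambda$ from reaching zero. Consequently,
\begin{equation}\label{repr}
\Lambda_\nu(t+i\xi)=\kappa\,(\xi^2+r_0-2ist\xi)\quad\text{for some }\kappa=\kappa(\xi)>0,
\end{equation}
and $F_\nu(\xi)=2st\kappa r_0\ge0$.

\medskip

\noindent\textbf{Step 4. Removing the assumption \eqref{extra}}. The number $\Lambda_\nu(t+i\xi)$ is a positive multiple of the product of the four factors of $\mathcal P$ with $\epsilon_1\epsilon_2\epsilon_3=1$. The sign of $F_\nu$ is thus unchanged when $s$ and $t$ are swapped, and we may assume $s\le t$. If \eqref{extra} fails for some $j$, then $s<j<t$ and $t>\nu$, whence
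$$
s<1<t, \qquad B_1<0,
$$
by \eqref{hyp}. Put $h:=\nu+1>s+t$, $S:=s^2+t^2$, and $A:=-A_1>0$. Replacing $\nu$ by $\nu+2$ changes $B_j$ into $B_j+4h$, which is positive for all $j\ge1$, so that Step~3 applies to $\nu+2$. Therefore $\Lambda_{\nu+2}(t+i\xi)$ has the form \eqref{repr} with
$$
r_0=4h+B_1+A\rho\ge0, \qquad \rho:=\frac{\xi^2+1}{3(\xi^2+1)+r_1}.
$$
Furthermore, $B_2=B_1+3<3$ and $(-A_2)_+\le16(t^2-4)_+\le32h(t-1)$, so that \eqref{r01} gives
\begin{equation}\label{r1}
0\le \frac{r_1}3\le3+4h+\frac{32}{15}h(t-1)\le3+4ht .
\end{equation}
Next, with $w=t+i\xi$, the functional equation of $\Gamma$ shows that
$$
\frac{\Lambda_\nu(w)}{\Lambda_{\nu+2}(w)}=\frac{(h-s)^2-w^2}{(h+s)^2-w^2}
$$
is a positive multiple of $\Pi-8ihst\xi$, where
$$
\Pi:=\xi^2(\xi^2+2h^2+2S)+\big((h-s)^2-t^2\big)\big((h+s)^2-t^2\big)\ge\xi^2(\xi^2+2h^2+2S).
$$
Hence $F_\nu(\xi)$ is a positive multiple of $r_0\Pi-4h\xi^2(\xi^2+r_0+4s^2t^2)$, and this quantity is at least $\xi^2H$, with
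$$
H:=r_0(\xi^2+M)-4h(\xi^2+4s^2t^2), \qquad M:=2(\nu^2-1+S)>0.
$$
Since $M=4(S-1)+2B_1=4s^2t^2+A+2B_1$, we have
$$
H=(A\rho+B_1)(\xi^2+M)+4h(A+2B_1).
$$
Let $k:=2(1+s)(1+t)>3$. The inequality $\nu>s+t-1$ implies that $B_1>-2(1-s)(t-1)=-A/k$, and thus
$$
\frac{kH}A\ge 4h(k-2)-(1-k\rho)(\xi^2+M).
$$
Finally, $1-k\rho\le1-3\rho=r_1/(3(\xi^2+1)+r_1)$. Together with \eqref{r1}, $M\le4S-4$, and $S\le h(s+t)$, this leads to
$$
(1-k\rho)(\xi^2+M)\le\frac{r_1}3+M\le4ht+4S\le8h(s+t)\le4h(k-2).
$$
We conclude that $H\ge0$, which proves \eqref{claim} and Theorem~\ref{th.ineq}.

\section{Proof of Theorem \ref{th.main}}\label{sec.main}

Let $\alpha:=a+2s$ and $\beta:=N+b-pm$, so that $\lambda=\beta/\alpha$ and $\theta=|\alpha|/(2s)$. In terms of $v=e^{m\tau}u$, finite energy solutions to \eqref{eq} are the solutions to
\begin{equation}\label{eqv}
Pv=g:=e^{\beta\tau}|v|^{p-2}v-e^{\alpha\tau}v
\end{equation}
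such that $v\in H^s$ and $e^{\alpha\tau}v^2+e^{\beta\tau}|v|^p\in L^1(\cyl)$. The reflection $\tau\mapsto-\tau$ commutes with $P$ and changes $(\alpha,\beta)$ into $(-\alpha,-\beta)$. We may thus assume that $\alpha>0$. A solution is then regular when $v$ is bounded on $\{\tau<T\}$ for each $T\in\real$.

We shall need a commutator estimate. Let $\chi$ be a function of $\tau$ with $\chi'\in C_c^\infty(\real)$, and $\chi_R:=\chi(\cdot/R)$ for $R\ge1$. Then, for $0\le t<m$,
\begin{equation}\label{comm}
\|[P_t,\chi_R]z\|_{H^{1-s}}\le\frac CR\|z\|_{H^s}.
\end{equation}
Indeed, up to a constant factor, the kernel of the commutator in the Fourier variables is
$$
\frac{\Lambda_{\nu_\ell}(t+i\xi)-\Lambda_{\nu_\ell}(t+i\xi')}{\xi-\xi'}\,\widehat{\chi'}\big(R(\xi-\xi')\big).
$$
By \eqref{symbol}, the quotient is bounded by $C(1+\ell+|\xi|)^{s-1}(1+\ell+|\xi'|)^s(1+|\xi-\xi'|)^K$ for some $K=K(s)$, and \eqref{comm} follows from Young's inequality.

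\medskip

\noindent\textbf{Step 1. Boundedness and smoothness}. Let $v$ be a finite energy solution to \eqref{eqv}. Take $n=N$, or $n=1$ if $v$ does not depend on $\omega$, and assume that
\begin{equation}\label{sub}
\eta:=\frac{2s}n-\frac{p-2}p>0 .
\end{equation}
This means $p<2N/(N-2s)$ for $n=N$, and $\lambda_c>0$ for $n=1$. Let $I$ be an open interval on which $e^{\alpha\tau}$ and $e^{\beta\tau}$ are bounded, and let $\cyl_\delta$ be the set of $(\tau,\omega)$ with ${\rm dist}(\tau,\real\setminus I)>\delta$. We claim that $v$ is bounded on $\cyl_\delta$ for all $\delta>0$.

If $2s>n$, this is the Sobolev embedding. Otherwise, we recall that $P^{-1}$ is the Riesz potential written on $\cyl$, with kernel $c\,(\cosh(\tau-\tau')-\omega\cdot\omega')^{-m}$. Away from the diagonal, this kernel is smooth and decays exponentially along with its derivatives. Its singularity has order $N-2s$, while that of its spherical average has order $1-2s$ (and is logarithmic for $s=1/2$). Hence $P^{-1}$ maps $L^{q_1}$ into $L^{q_2}$ for $0\le1/q_1-1/q_2<2s/n$, the functions being independent of $\omega$ when $n=1$.

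By \eqref{sub}, $v\in L^p(\cyl)$. Suppose that $v\in L^q(\cyl_\delta)$ with $q\ge p$, and define $\tilde q$ by $1/\tilde q=(1/q-\eta/2)_+$. Let $\zeta(\tau)$ be a smooth cut-off function supported in $\cyl_\delta$ and equal to $1$ on $\cyl_{2\delta}$. Then $\zeta g\in L^q+L^{q/(p-1)}$, so that $P^{-1}(\zeta g)\in L^{\tilde q}$. In addition, $(1-\zeta)g\in H^{-s}$, so that $P^{-1}((1-\zeta)g)$ belongs to $L^2$ and is bounded on $\cyl_{3\delta}$. Thus $v\in L^{\tilde q}(\cyl_{3\delta})$, and the claim follows after finitely many iterations.

We also note, without assuming \eqref{sub}, that
\begin{equation}\label{smooth}
v\in L^\infty_{\rm loc}(\cyl)\quad\Longrightarrow\quad v\in H^{s+1}_{\rm loc}(\cyl).
\end{equation}
Indeed, if a locally bounded solution belongs to $H^\sigma_{\rm loc}$ for some $\sigma\ge0$, then $g\in H^{\min\{\sigma,1-s\}}_{\rm loc}$, the nonlinearity being locally Lipschitz continuous. For $\chi\in C_c^\infty(\real)$, the identity $P(\chi v)=\chi g+[P,\chi]v$ and \eqref{comm} give $\chi v\in H^{\min\{\sigma+2s,s+1\}}$, and we iterate.

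\medskip

\noindent\textbf{Step 2. A weighted Pohozaev identity}. Let $v$ be a locally bounded finite energy solution, $0\le t<m$, $z:=e^{-t\tau}v$, and $\gamma:=\beta+(p-2)t$. Assume that
\begin{equation}\label{decay}
e^{-t\tau}g\in H^{-s}, \qquad e^{\gamma\tau}|z|^p\in L^1(\cyl).
\end{equation}
By \eqref{shift}, $z\in H^s$ and $P_tz=e^{\gamma\tau}|z|^{p-2}z-e^{\alpha\tau}z$. We fix $\chi\in C_c^\infty(\real)$ equal to $1$ near $0$ and set $z_R:=\chi_Rz$, which belongs to $H^{s+1}$ by \eqref{smooth}. The functions $Z_R:=\partial_\tau z_R+2st\,z_R$ are bounded in $H^{s-1}$ uniformly in $R$, so that \eqref{comm} gives
$$
\langle P_tz_R,Z_R\rangle=\int_\cyl\chi_R\big(e^{\gamma\tau}|z|^{p-2}z-e^{\alpha\tau}z\big)Z_R+O(R^{-1}).
$$
Integrating by parts,
\begin{align*}
\int_\cyl e^{\alpha\tau}z_RZ_R&=\Big(2st-\frac\alpha2\Big)\int_\cyl e^{\alpha\tau}z_R^2,\\
\int_\cyl\chi_Re^{\gamma\tau}|z|^{p-2}z\,Z_R&=\int_\cyl\Big[\Big(2st-\frac\gamma p\Big)\chi_R^2+\frac{p-2}p\chi_R\chi_R'\Big]e^{\gamma\tau}|z|^p .
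\end{align*}
Since $2stp-\gamma=4st\lambda_c-\beta$, we infer from \eqref{form} that
\begin{equation}\label{poh}
\begin{split}
\sum_\ell\int_\real F_{\nu_\ell}|\hat z_{R,\ell}|^2\,d\xi&+\frac{4st-\alpha}2\int_\cyl e^{\alpha\tau}z_R^2\\
&+\frac{\beta-4st\lambda_c}p\int_\cyl\chi_R^2e^{\gamma\tau}|z|^p=O(R^{-1}).
\end{split}
\end{equation}

\medskip

\noindent\textbf{Step 3. Non-existence for $\lambda\le0$ and for $\lambda\ge\lambda_c$}. Let $v$ be a solution as in Part~2. It is locally bounded, by assumption or by Step~1. For $t=0$, the condition \eqref{decay} holds and $F_\nu\equiv0$, so that \eqref{poh} yields
$$
\frac\alpha2\int_\cyl e^{\alpha\tau}v^2=\frac\beta p\int_\cyl e^{\beta\tau}|v|^p .
$$
This forces $v\equiv0$ when $\lambda\le0$.

Assume now that $\lambda>0$ and $\lambda\ge\lambda_c$, and choose $t:=\alpha/(4s)=\theta/2<m$. By assumption or by Step~1, $v$ is bounded on $\{\tau<1\}$. Hence $|g|\le Ce^{\delta\tau}|v|$ on this set, with $\delta:=\min\{\alpha,\beta\}>0$. Let $\zeta(\tau)$ be smooth, equal to $1$ for $\tau\le0$ and to $0$ for $\tau\ge1$. Suppose that $e^{-t_1\tau}v\in L^2$ for some $t_1\in[0,t)$, which is true for $t_1=0$, and let $t_2:=\min\{t_1+\delta,t\}$. Then $e^{-t_2\tau}\zeta g\in L^2$, while $e^{-t_2\tau}(1-\zeta)g\in H^{-s}$ because $g\in H^{-s}$. By \eqref{shift}, $e^{-t_2\tau}v\in H^s$. After finitely many iterations, we get $e^{-t\tau}g\in H^{-s}$ and $z\in H^s$. Moreover, $e^{\gamma\tau}|z|^p=e^{\beta\tau}|v|^{p-2}z^2$ is bounded by $Cz^2$ for $\tau<0$ and by $e^{\beta\tau}|v|^p$ for $\tau>0$. Therefore \eqref{decay} is satisfied.

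With this value of $t$, the second term in \eqref{poh} vanishes, and the coefficient of the third one is $\alpha(\lambda-\lambda_c)/p\ge0$. Since $z_R\to z$ in $L^2$, it follows from \eqref{claim} and Fatou's lemma that
$$
\sum_\ell\int_\real F_{\nu_\ell}|\hat z_\ell|^2\,d\xi=0 .
$$
Using \eqref{claim} once more, we find $z\equiv0$, and Part~2 is established.

\medskip

\noindent\textbf{Step 4. Existence for $0<\lambda<\lambda_c$}. From now on, all functions on $\cyl$ depend only on $\tau$. Let $X$ be the Hilbert space $H^s(\real)\cap L^2(\real,e^{\alpha\tau}d\tau)$, in which $C_c^\infty(\real)$ is dense, and define
$$
\|v\|_X^2:=\int_\real\Lambda_{\nu_0}(i\xi)|\hat v|^2\,d\xi+\int_\real e^{\alpha\tau}v^2\,d\tau, \qquad \mathcal B(v):=\int_\real e^{\beta\tau}|v|^p\,d\tau,
$$
and $\mu:=\inf\{\|v\|_X^2:\ \mathcal B(v)=1\}$. Assume that $0<\lambda\le\lambda_c$. For $j\in\mathbb Z$, put $I_j:=(j,j+1)$ and $E_j:=\|v\|_{H^s(I_j)}^2+\int_{I_j}e^{\alpha\tau}v^2$, so that $\sum_jE_j\le C\|v\|_X^2$. The Gagliardo--Nirenberg inequality gives
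$$
\int_{I_j}e^{\beta\tau}|v|^p\le Ce^{\beta j}\|v\|_{H^s(I_j)}^{p-2\lambda_c}\|v\|_{L^2(I_j)}^{2\lambda_c}\le C\min\big\{e^{\alpha\lambda j},e^{-\alpha(\lambda_c-\lambda)j}\big\}E_j^{p/2}.
$$
Thus $\mu>0$, and the embedding of $X$ in $L^p((-\infty,T),e^{\beta\tau}d\tau)$ is compact for $T<\infty$. It is also compact for $T=\infty$ when $\lambda<\lambda_c$, in which case $\mu$ is attained.

Whenever $v$ is a minimizer, $\mu^{1/(p-2)}v$ solves \eqref{eqv}, and it is regular by Step~1 with $n=1$. This proves Part~1.

\medskip

\noindent\textbf{Step 5. Comparison with the line at $\lambda=\lambda_c$}. We are left with showing that $\mu$ is attained when $s>1/2$, $\lambda=\lambda_c$, and $\mathcal E<0$. For $\phi\in H^s(\real)$, let
$$
\|\phi\|_*^2:=\int_\real(1+|\eta|^{2s})|\hat\phi(\eta)|^2\,d\eta, \qquad \mu_\infty:=\inf_{\phi\ne0}\frac{\|\phi\|_*^2}{\|\phi\|_p^2}.
$$
Given a compactly supported $v\in X$, we define $\phi$ by
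\begin{equation}\label{change}
v(\tau)=(\theta y)^{1/2-s}\phi(y), \qquad y=e^{\theta\tau}/\theta,
\end{equation}
and $\phi=0$ on $(-\infty,0]$. Since $\alpha=2s\theta$ and $\beta=\theta(1+(s-1/2)p)$, we have $\int e^{\alpha\tau}v^2\,d\tau=\|\phi\|_2^2$ and $\mathcal B(v)=\|\phi\|_p^p$.

The sine transform is the Hankel transform of order $1/2$. The analogue of \eqref{mellin} for the odd function $\phi(y)-\phi(-y)$ therefore reads
$$
\int_\real\theta^{2s}\Lambda_{1/2}\Big(\frac{i\xi}\theta\Big)|\hat v|^2\,d\xi=\int_\real|\eta|^{2s}|\hat\phi|^2\,d\eta+C_s\int_0^\infty\!\!\int_0^\infty\frac{\phi(y)\phi(y')}{(y+y')^{1+2s}}\,dy\,dy',
$$
where $-C_s|y-y'|^{-1-2s}$ is the kernel of $(-\partial_y^2)^s$ off the diagonal ($C_s=0$ for integer $s$). In terms of $v$, the last term is the quadratic form of the convolution with a multiple of $\cosh(\theta\tau/2)^{-1-2s}$, whose Fourier transform decays rapidly. Using \eqref{expansion} with $t=0$ for both $\nu=\nu_0$ and $\nu=1/2$, we arrive at
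\begin{equation}\label{compare}
\|v\|_X^2=\|\phi\|_*^2+\int_\real D(\xi)|\hat v|^2\,d\xi,
\end{equation}
where $D$ is continuous and
\begin{equation}\label{D}
D(\xi)=\frac{s\,\mathcal E}{12}|\xi|^{2s-2}+O(|\xi|^{2s-4})\quad\text{as }|\xi|\to\infty.
\end{equation}
In particular, by density,
\begin{equation}\label{lower}
\mu_\infty\mathcal B(v)^{2/p}\le\|v\|_X^2-\int_\real D|\hat v|^2\,d\xi, \qquad v\in X.
\end{equation}

\medskip

\noindent\textbf{Step 6. The strict inequality $\mu<\mu_\infty$}. By the standard concentration-compactness argument \cite{Li84}, the subcritical infimum $\mu_\infty$ is attained at a real function $U$. We normalize it so that $LU=|U|^{p-2}U$, where $L:=1+(-\partial_y^2)^s$. As $s>1/2$, $U$ is continuous and vanishes at infinity.

We first check that $yU\in H^s(\real)$. Let $f_\varepsilon(y):=(e^{i\varepsilon y}-1)/\varepsilon$ for $0<\varepsilon\le1$. Because $\big||\eta+\varepsilon|^{2s}-|\eta|^{2s}\big|\le C\varepsilon(1+|\eta|)^{2s-1}$, the commutators $[L,f_\varepsilon]U$ are bounded in $H^{-s}(\real)$. Since $|f_\varepsilon|\le|y|$, and $|U|^{p-2}\le1/2$ outside a compact set,
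$$
\|f_\varepsilon U\|_*^2\le\int_\real|U|^{p-2}|f_\varepsilon U|^2\,dy+C\|f_\varepsilon U\|_*\le\frac12\|f_\varepsilon U\|_*^2+C+C\|f_\varepsilon U\|_* .
$$
Letting $\varepsilon\to0$ gives $yU\in H^s(\real)$, and in particular $U\in L^1(\real)$.

Take $\chi\in C_c^\infty(-1/2,1/2)$ equal to $1$ near $0$, and $U_R:=\chi_RU$. Then $R(U-U_R)=\psi(y/R)\,yU$, where $\psi(y):=(1-\chi(y))/y$ vanishes near $0$ and is bounded with all its derivatives. Hence $\|U-U_R\|_*=o(R^{-1})$. The functional $\|\cdot\|_*^2-\mu_\infty\|\cdot\|_p^2$ is of class $C^2$ near its minimum point $U$, so that
\begin{equation}\label{defect}
\|U_R\|_*^2-\mu_\infty\|U_R\|_p^2=o(R^{-2}).
\end{equation}
Let $v_R$ correspond to $\phi=U_R(\cdot-R)$ through \eqref{change}. Then
$$
|\hat v_R(\xi)|=(\theta R)^{-s-1/2}\Big|G_R\Big(\frac\xi{\theta R}\Big)\Big|,
$$
with
$$
G_R(\eta):=\frac1{\sqrt{2\pi}}\int_\real U_R(y)\Big(1+\frac yR\Big)^{-s-1/2-iR\eta}dy .
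$$
The functions $G_R$ are uniformly bounded and converge pointwise to $\hat U$. By \eqref{D}, there are $c>0$ and $\xi_0>0$ such that $D(\xi)\le-c|\xi|^{2s-2}$ for $|\xi|\ge\xi_0$. Thus
$$
\int_\real D|\hat v_R|^2\,d\xi\le\frac C{R^{2s+1}}-\frac c{(\theta R)^2}\int_{|\eta|\ge\xi_0/(\theta R)}|\eta|^{2s-2}|G_R(\eta)|^2\,d\eta .
$$
Owing to Fatou's lemma and $s>1/2$, the right-hand side is at most $-c'R^{-2}$ for some $c'>0$ and all large $R$. Combining this with \eqref{compare} and \eqref{defect}, we get $\|v_R\|_X^2<\mu_\infty\mathcal B(v_R)^{2/p}$ for large $R$, whence $\mu<\mu_\infty$.

\medskip

\noindent\textbf{Step 7. Existence at $\lambda=\lambda_c$}. Let $(v_k)$ be a minimizing sequence for $\mu$, converging to some $v$ weakly in $X$ and almost everywhere, and let $w_k:=v_k-v$. Choose smooth functions $\zeta$ and $\tilde\zeta$ with $\zeta^2+\tilde\zeta^2=1$, $\zeta=0$ on $(-\infty,0]$, and $\zeta=1$ on $[1,\infty)$. Applying \eqref{comm} to both of them, we find
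$$
\|\zeta_Rw_k\|_X^2+\|\tilde\zeta_Rw_k\|_X^2\le\|w_k\|_X^2+C/R .
$$
Fix $R$ and let $k\to\infty$. The compactness obtained in Step~4 gives $\mathcal B(w_k)=\mathcal B(\zeta_Rw_k)+o(1)$. Since $\alpha>0$, the sequence $(\zeta_Rw_k)$ converges to $0$ in $L^2(\real)$, and it is bounded in $H^s(\real)$. By \eqref{D}, $\int D|\widehat{\zeta_Rw_k}|^2\,d\xi\to0$. Applying \eqref{lower} to $\zeta_Rw_k$ and then letting $R\to\infty$, we obtain
$$
\mu_\infty\mathcal B(w_k)^{2/p}\le\|w_k\|_X^2+o(1).
$$
The Brezis--Lieb lemma \cite{BL83} ensures that $\mathcal B(w_k)\to1-\mathcal B(v)$. Consequently,
\begin{align*}
\mu=\|v\|_X^2+\lim_{k\to\infty}\|w_k\|_X^2&\ge\mu\,\mathcal B(v)^{2/p}+\mu_\infty(1-\mathcal B(v))^{2/p}\\
&\ge\mu+(\mu_\infty-\mu)(1-\mathcal B(v)).
\end{align*}
In view of Step~6, $\mathcal B(v)=1$ and $v$ is a minimizer. By Step~4, it provides a regular solution, which proves Part~3.

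\end{document}
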